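\documentclass[10pt]{article}
\usepackage[hmargin=25mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\cTate}{\mathrm{cTate}}
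\newcommand{\red}{\mathrm{red}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LLf}{\widehat{\LL}}
\newcommand{\wh}{\widehat}
\newcommand{\mf}{\mathfrak}

\title{Localization and completion for derived loop spaces\\ of algebraic stacks in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Chen's localization theorem for derived loop spaces from smooth quotient stacks in characteristic zero to derived algebraic stacks with affine stabilizers and separated diagonal, in any characteristic. We then determine, over any noetherian base, the support of the Tate construction for loop rotation. It consists of the semisimple loops in residue characteristic zero, and of the loops with a $p$th root in residue characteristic $p$. It follows that the Atiyah--Segal comparison between unipotent and formal loops holds, in its categorical form, exactly when no stabilizer in characteristic $p$ has an element of order $p^2$. For functions, the comparison holds for all smooth $GL_n$-varieties in characteristic $p>0$ if and only if $p\geq n$.
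\end{abstract}

\tableofcontents

\section{Introduction}

A point of the derived loop space $\LL X=\Map(S^1,X)$ of an algebraic stack is a point $x$ of $X$ with an automorphism $g$. In characteristic zero the functions $\OO(\LL X)$ compute Hochschild homology, and their Tate construction for loop rotation computes periodic cyclic homology. Chen \cite{Ch} studies these for a smooth variety $X$ with an action of a reductive group $G$, by treating the two factors of the Jordan decomposition of $g$ in turn. His localization theorem identifies the completion of $\LL(X/G)$ over a semisimple class $[z]\in G/\!/G$ with the unipotent loop space of the fixed stack $\pi_0(X^z)/G^z$. His completion theorem says that, after the Tate construction, unipotent loops and formal loops have the same functions. The latter compute de Rham cohomology.

Both theorems are proved in characteristic zero. The purpose of this paper is to determine what happens in general. The localization theorem turns out to need neither characteristic zero, nor smoothness, nor a presentation as a quotient. The completion theorem can fail in characteristic $p$, and we show that automorphisms of order $p^2$ are the only obstruction.

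Several extensions of \cite{Ch} are known. In characteristic zero, Ben-Zvi, Chen, Helm and Nadler \cite{BCHN} treat localization for quotients of derived schemes by reductive groups, and introduce the trivial blocks that we use below. The same authors prove a categorical completion theorem for geometric stacks in characteristic zero; see the account in \cite[\S1.2]{ES}, where it is applied to Kashiwara's lemma. Elmanto, Kubrak and Sosnilo \cite{EKS} prove completion theorems for singular quotients with nice stabilizers, where unipotent and formal loops coincide. Fu, Porta, Scherotzke and Sibilla \cite[Theorem 5.1]{FPSS} decompose the loop space of a strongly tame Deligne--Mumford stack in any characteristic. Our formulation of localization is close to the torsion loop stacks of Kinjo \cite{Ki}, and to the comparison of restricted and Betti local systems in \cite{AGKRRV}. We know of no earlier version of the completion theorem that allows unipotent automorphisms in positive or mixed characteristic.

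We turn to the statements. A \emph{stack} will be a derived algebraic stack, almost of finite type over a noetherian ring $k$, with separated diagonal and affine stabilizers. Suppose first that $k$ is an algebraically closed field. For a finitely generated subgroup $\Gamma\subset k^\times$, let $A=\Spec k[\Gamma]$, and let $a\in A(k)$ be the inclusion $\Gamma\to k^\times$. Put $X_\Gamma=\Map(BA,X)$. Restriction along $(\mathrm{id},Ba):S^1\to S^1\times BA$ gives a map $J:\LL X_\Gamma\to\LL X$. Let $\LL_\Gamma X$ be the completion of $\LL X$ along the loops whose eigenvalues lie in $\Gamma$, and let $\LL^u$ and $\LLf$ denote the completions along unipotent and constant loops.

\begin{theorem}[Localization for derived loop spaces]\label{A}
Let $X$ be a stack over an algebraically closed field of any characteristic. Then $J$ restricts to an equivalence
$$\LL^uX_\Gamma\xrightarrow{\ \simeq\ }\LL_\Gamma X.$$
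It is natural in $X$, and equivariant for the twisted rotation on the source and loop rotation on the target.
\end{theorem}

Every $k$-point of $\LL X$ lies in some $\LL_\Gamma X$. For a quotient by any smooth affine group, the theorem gives Chen's equivalences with $\pi_0(X^z)$ replaced by the homotopy fixed points of the closure of $\langle z\rangle$. The two agree when $X$ is smooth (Corollary \ref{Quot}).

Now let $k$ be any noetherian ring. Call a geometric point $(x,g)\in\LL X(K)$ \emph{stationary} if either $K$ has characteristic zero and $g$ is semisimple, or $K$ has characteristic $p>0$ and $g$ is a $p$th power in $\Aut(x)(K)$.

\begin{theorem}[Support of the Tate construction]\label{B}
Let $X$ be a stack and let $Z\subset Z'$ be closed subsets of $\LL X$. The functor
$$\Coh_Z(\LL X)^{\Tate}\longrightarrow\Coh_{Z'}(\LL X)^{\Tate}$$
is an equivalence if and only if $Z'\setminus Z$ contains no stationary point.
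\end{theorem}

For functions on a formal completion we use the \emph{continuous} Tate construction $(-)^{\cTate}$, the limit of the Tate constructions over infinitesimal neighborhoods. Over a field of characteristic zero it is the ordinary one (Lemma \ref{Cont}).

\begin{theorem}[Atiyah--Segal completion]\label{C}
For a stack $X$ over a noetherian ring, the following are equivalent.
\begin{enumerate}
\item For every prime $p$, no geometric point of $X$ of characteristic $p$ has an automorphism of order $p^2$.
\item The functor $\Coh(\LLf X)^{\Tate}\to\Coh(\LL^uX)^{\Tate}$ is an equivalence.
\item For every representable map of stacks $X'\to X$, the restriction $\OO(\LL^uX')^{\cTate}\to\OO(\LLf X')^{\cTate}$ is an equivalence.
\end{enumerate}
\end{theorem}

Theorem \ref{AllParam} combines this with Theorem \ref{A} to treat all semisimple parameters of a general stack. We state here its consequence for quotients. For a smooth stack $M$ with affine diagonal, let $U_\bullet$ be the \v{C}ech nerve of a smooth affine atlas, and put
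$$\wh{HP}(M)=\lim_n\big(\Tot\tau^{>-n}HH(U_\bullet)\big)^{\Tate}.$$
This is the Hodge-completed periodic cyclic homology defined by smooth descent. It has a complete filtration with graded pieces $R\Gamma(M,\bigwedge^i\bL_M)[i]((u))$ and first differential $u\,d_{dR}$. In characteristic zero it is the completed $2$-periodic de Rham complex of \cite{Ch}.

\begin{theorem}\label{D}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, acting on a smooth separated algebraic space $X$ of finite type. For semisimple $z\in G(k)$ there is a natural map
$$\big(\OO(\LL(X/G))^{\Tate}\big)_{\wh z}\longrightarrow\wh{HP}(\pi_0(X^z)/G^z),$$
whose source is the derived completion at $[z]\in G/\!/G$. It is an equivalence if no stabilizer has an element of order $p^2$. It is an equivalence for all $X$ and $z$ if and only if $G(k)$ has no element of order $p^2$. For $G=GL_n$ this means $p\geq n$.
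\end{theorem}

The hypothesis on stabilizers allows unipotent and nonreduced groups, and any quotient by a linear algebraic group can be rewritten as a quotient by $GL_n$. Two differences from characteristic zero should be noted. First, our results concern $\OO(\LL X)$; we do not claim that it agrees with the cyclic bar complex of $\Perf(X)$ in characteristic $p$. Second, we do not split $\wh{HP}$ into shifts of de Rham cohomology, since such splittings fail in characteristic $p$ \cite{ABM}.

The $p$th powers arise because, in characteristic $p$, the Tate construction is detected on $\Z/p\subset S^1$, whose fixed loops are those traversed $p$ times. Thus Theorem \ref{B} is a form of Smith theory. The difficulty is that the stabilizers have infinite cohomological dimension and non-noetherian cohomology rings. We deal with this in Section \ref{GroupSection}, by adapting the method of Serre \cite{Se} and Quillen--Venkov \cite{QV}, which was developed for finite group schemes in \cite{SFB,Be}.

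Two examples illustrate the criterion.

\begin{exmp}[Finite groups]
For a finite group $G$ in characteristic $p$, the loop space of $BG$ is the disjoint union of the stacks $BG^g$ over conjugacy classes. By Theorem \ref{Vanish}, the class of $g$ contributes to $\OO(\LL BG)^{\Tate}$ exactly when $g$ is a $p$th power. For $\Z/p$ only the constant loops contribute. For $\Z/p^2$ all loops are unipotent and $p$ components contribute.
\end{exmp}

\begin{exmp}[General linear groups]
The unipotent $p$th powers in $GL_n$ are the matrices $1+N^p$ with $N$ nilpotent. For $n\leq p$ this leaves only the identity. For $n=p+1$ it leaves the identity and the transvections. So the closure of the class of transvections is the smallest closed subset that carries $\Coh(\LL^uBGL_{p+1})^{\Tate}$.
\end{exmp}

\subsection{Conventions and notation}

Derived rings are simplicial commutative rings, functors are derived, and gradings are cohomological. Algebraic stacks are Artin $1$-stacks. Our stacks are quasi-compact and quasi-separated, except that $X_\Gamma$ and its loop space need not be quasi-compact. We write $\pi_0Y$ for the classical truncation, and $\Aut(x)$ for the classical automorphism group scheme. Geometric points take values in algebraically closed fields. The category $\Coh_Z(Y)$ consists of the bounded complexes with coherent cohomology supported on $Z$. For any subset $Z\subset|Y|$, the completion $\wh Y_Z$ is the subfunctor of maps $S\to Y$ with image in $Z$. Finally, $u\in H^2(BS^1;\Z)$ is a generator, $V^{S^1}$ denotes homotopy invariants, and $V^{\Tate}=V^{S^1}[u^{-1}]$.

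\section{Background}

We collect here what we need about eigenvalues, circle actions and completions, in a form valid in any characteristic. See \cite{BZN,Ch,Pr} for the theory in characteristic zero.

\subsection{Eigenvalues of loops}

Let $g=g_sg_u$ be the Jordan decomposition of a point of an affine algebraic group over an algebraically closed field $K$. Let $\Lambda(g)\subset K^\times$ be the group generated by the eigenvalues of $g$ in a faithful representation. Evaluation at $g_s$ identifies the character group of $\overline{\langle g_s\rangle}$ with $\Lambda(g)$. So $\Lambda(g)$ is independent of the representation, and can be computed in any closed subgroup containing $g$.

\begin{defn}
Let $\Sigma_1\subset|\LL X|$ be the set of unipotent loops, and let $\LL^uX$ be the completion along it. If $k$ is a field and $\Gamma\subset k^\times$, let $\Sigma_\Gamma$ be the set of loops with $\Lambda(g)\subset\Gamma$, and let $\LL_\Gamma X$ be the completion along it. The constant loops $X\to\LL X$ form a closed substack because the diagonal is separated, and $\LLf X$ is the completion along them.
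\end{defn}

\begin{lemma}\label{DVR}
Let $R$ be a discrete valuation ring and $x\in X(R)$. There is a closed subgroup $H\subset\Aut(x)$ which contains every $R$-point and admits a closed embedding in some $GL_{n,R}$.
\end{lemma}
\begin{proof}
Take the schematic closure of the generic fiber. It is a flat separated group algebraic space of finite type with affine generic fiber. Such a group is an affine scheme \cite[Th\'eor\`eme 4.B, Proposition 2.3.1]{An}, and is therefore linear \cite[1.4.5]{BT}.
\end{proof}

\begin{lemma}\label{Closed}
The set $\Sigma_1$ is closed. If a map from an affine scheme to $\LL X$ has image in $\Sigma_\Gamma$, then the closure of the image lies in $\Sigma_\Gamma$.
\end{lemma}
\begin{proof}
Work on a noetherian atlas of $\pi_0\LL X$, where specializations are realized by discrete valuation rings. In the situation of Lemma \ref{DVR}, the characteristic polynomial of $g\in H(R)$ is determined at the generic point. Hence $\Sigma_1$ and $\Sigma_\Gamma$ are stable under specialization. The closure of the image of a quasi-compact map consists of the specializations of its points, which gives the second claim.

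For the first, consider an integral closed subscheme of the atlas at whose generic point $g$ is not unipotent. A faithful representation of the generic automorphism group spreads out to a representation over an open subset. On a smaller nonempty open subset the characteristic polynomial of $g$ is nowhere $(t-1)^n$. Thus every generic point of the closure of $\Sigma_1$ lies in $\Sigma_1$, and $\Sigma_1$ is closed.
\end{proof}

\subsection{Circle actions and the Tate construction}\label{CircleSection}

An action of $S^1=B\Z$ on a classical stack is the same as an automorphism $\gamma$ of its identity map. A morphism is equivariant when it intertwines these automorphisms. If $S^1$ acts on a derived stack $Y$, then it acts compatibly on $\pi_0Y$ and on every locally closed substack of $\pi_0Y$. For loop rotation, $\gamma$ is given at $(x,g)$ by $g$.

\begin{defn}
A geometric point $y\in Y(K)$ is \emph{stationary} if the central element $\gamma_y\in\Aut(y)(K)$ is semisimple when $\operatorname{char}K=0$, or is a $p$th power when $\operatorname{char}K=p>0$.
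\end{defn}

For $Y=\LL X$ this agrees with the definition in the introduction, since a $p$th root of $g$ commutes with $g$.

The category $\Coh_Z(Y)^{S^1}$ has a bounded $t$-structure. Its heart consists of the coherent sheaves on $\pi_0Y$, supported on $Z$, on which $\gamma$ acts trivially. This condition passes to subquotients. Hence $\Coh_Z(Y)^{S^1}$ is generated under shifts and extensions by pushforwards of such sheaves from $Z_{\red}$.

The class $u$ gives a natural map $F\to F[2]$. We let $\Coh_Z(Y)^{\Tate}$ be the idempotent completion of the quotient of $\Coh_Z(Y)^{S^1}$ by the objects on which $u$ is nilpotent. Its mapping complexes are $\Hom(F,F')^{\Tate}$. Note that $\OO(Y)^{\Tate}=0$ if and only if some $u^n$ vanishes in $H^*(\OO(Y)^{S^1})$, and then $u^n$ vanishes on every equivariant complex.

We will often use that $R\Gamma(Y,-)$ and $(-)^{S^1}$ commute with filtered colimits of uniformly bounded below complexes, and with flat base change on bounded below complexes. Indeed, in each degree they are computed by a finite part of a totalization.

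\begin{lemma}\label{Factor}
Let $Y$ be a classical stack with an $S^1$-action, $\mathcal I$ a coherent ideal, and $V$ the complement of its zero locus. Suppose that $u^n=0$ in $H^*(\OO(V)^{S^1})$. Then for every equivariant coherent sheaf $F$ on $Y$, the map $u^n:F\to F[2n]$ factors through $F/\mathcal I^mF$ for some $m$.
\end{lemma}
\begin{proof}
Let $j:V\to Y$ be the inclusion. Deligne's formula \cite[Appendix]{Ha}, applied on smooth affine charts, gives $\colim_m\shHom(\mathcal I^mF,F)\simeq j_*j^*\shHom(F,F)$. The terms are coconnective, so
$$\colim_m\Hom(\mathcal I^mF,F)^{S^1}\simeq\Hom(F|_V,F|_V)^{S^1}.$$
Hence the restriction of $u^n$ to some $\mathcal I^mF$ is zero.
\end{proof}

\subsection{Formal completions and the continuous Tate construction}\label{ComplSection}

Let $Z$ be a closed subset of a stack $Y$ with an $S^1$-action. Pullback is an equivalence $\QCoh_Z(Y)\simeq\QCoh(\wh Y_Z)$; see \cite[\S2.2]{HLP}. Under it, $\Coh_Z(Y)$ is generated by the pushforwards of coherent sheaves along $Z_{\red}\to\wh Y_Z$, and on these objects $R\Gamma(Y,-)=R\Gamma(\wh Y_Z,-)$. So $\Coh_Z(Y)$, its $S^1$-action and its global sections functor depend only on $\wh Y_Z$. We also write this category as $\Coh(\wh Y_Z)$.

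\begin{defn}
A \emph{$Z$-tower} is a tower $(N_n)$ of connective objects of $\Coh_Z(Y)^{S^1}$, with compatible equivariant maps $\OO_Y\to N_n$, such that $\colim_n\shHom(N_n,F)\to F$ is an equivalence for all $F\in\Coh_Z(Y)$. We put
$$\OO(\wh Y_Z)^{\cTate}=\lim_nR\Gamma(Y,N_n)^{\Tate}.$$
\end{defn}

As a pro-object of $\Coh_Z(Y)^{S^1}$, a $Z$-tower corepresents $R\Gamma(Y,-)^{S^1}$. It is therefore unique as a pro-object, and $\OO(\wh Y_Z)^{\cTate}$ depends only on $\wh Y_Z$ with its action. For $Z\subset Z'$ the same property gives a map from a $Z'$-tower to a $Z$-tower, and hence a restriction map on continuous Tate constructions.

\begin{lemma}\label{Cont}
Let $i:Z_{\red}\to Y$ be the inclusion and let $I$ be the fiber of $\OO_Y\to i_*\OO$.
\begin{enumerate}
\item The objects $N_n=\tau^{\geq-n}\cone(I^{\otimes n}\to\OO_Y)$ form a $Z$-tower.
\item Suppose that $\OO_Y$ is bounded and $Z$ is the zero set of $f_1,\dots,f_r\in H^0(\OO(Y)^{S^1})$. Then $\OO(\wh Y_Z)^{\cTate}$ is the derived completion of $\OO(Y)^{\Tate}$ at $(f_1,\dots,f_r)$.
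\item If $k$ is a field of characteristic zero, then $\OO(\wh Y_Z)^{\cTate}\simeq\OO(\wh Y_Z)^{\Tate}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The complex $I$ is connective and almost perfect, and equals $\OO_Y$ away from $Z$. So $N_n$ is a connective object of $\Coh_Z(Y)^{S^1}$. By adjunction $i^*I\to\OO$ is null. Hence $\colim\shHom(I^{\otimes n},F)=0$ when $F$ is pushed forward along $i$, and so for all $F\in\Coh_Z(Y)$. In a fixed degree, the truncation does not change $\shHom(-,F)$ for large $n$.

(2) The Koszul complexes on $f_1^n,\dots,f_r^n$ form a $Z$-tower, because the colimit in the definition is then local cohomology.

(3) The tower in (1) commutes with smooth pullback. On an affine chart it corepresents the same functor as the truncated Koszul tower, so its limit is the derived completion. By descent, $\lim R\Gamma(Y,N_n)=\OO(\wh Y_Z)$. These complexes are uniformly bounded above, since $Y$ has finite cohomological dimension \cite[Theorem 1.4.2]{DrG}. Homotopy orbits commute with limits of such towers, as $BS^1$ has finite skeleta. Hence so does the Tate construction.
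\end{proof}

\section{A localization theorem for derived loop spaces of stacks}

In this section $k$ is an algebraically closed field, and $\Gamma$, $A$, $a$ are as in the introduction. The group $A$ is smooth, since $k^\times$ has no $p$-torsion in characteristic $p$. The powers of $a$ are dense in $A$, also after any field extension.

\subsection{The stack of semisimple loops}

The classical mapping stack from $BA$ to $\pi_0X$ is algebraic and locally of finite type, because $A$ is linearly reductive and $\pi_0X$ is quasi-separated with affine stabilizers \cite[Theorem 5.10]{AHR}. Its points are pairs $(x,\rho)$ with $\rho:A\to\Aut(x)$. Its isomorphism spaces are closed in those of $X$. The derived mapping stack $X_\Gamma$ is convergent and infinitesimally cohesive, and its cotangent complex at $(x,\rho)$ is the weight zero part of $x^*\bL_X$. By \cite[Theorem C.0.9]{TV} it is algebraic; compare \cite[\S5.1]{HLP}. Its quasi-compact open substacks are stacks in our sense.

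\begin{defn}
The commutative group stack $S^1\times BA$ acts on $\LL X_\Gamma=\Map(S^1\times BA,X)$ by translation. The \emph{twisted rotation} is the action of $S^1$ through $(\mathrm{id},Ba)$.
\end{defn}

The map $J$ is restriction along the same homomorphism, so it is natural in $X$ and equivariant for the twisted rotation. A classical point of $\LL X_\Gamma$ is a triple $(x,\rho,v)$ where $v\in\Aut(x)$ centralizes $\rho$, and
$$J(x,\rho,v)=(x,\rho(a)v).$$
Let $W\subset\LL X_\Gamma$ be the reduced closed substack on which $v$ is unipotent.

\begin{lemma}\label{Etale}
The relative cotangent complex $\bL_J$ vanishes at every geometric point of $W$.
\end{lemma}
\begin{proof}
At $(x,\rho,v)$, decompose $x^*\bL_X=\bigoplus_{\lambda\in\Gamma}\bL_\lambda$ under $A$. The cotangent complex of $\LL X$ is the cone of $\rho(a)v-1$ on this sum. That of $\LL X_\Gamma$ is the cone of $v-1$ on the summand $\lambda=1$, and $J$ induces the projection. The cohomology groups of $x^*\bL_X$ are finite-dimensional representations of $\Aut(x)$, so $v$ acts on them unipotently. For $\lambda\neq1$, the operator $\rho(a)v-1=\lambda v-1$ is therefore invertible on $H^*(\bL_\lambda)$.
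\end{proof}

\begin{lemma}\label{Reduced}
Let $S$ be a reduced affine scheme of finite type, and let $S\to\LL X$ have image in $\Sigma_\Gamma$. Then the classical fiber product $S'=S\times_{\pi_0\LL X}W$ maps isomorphically to $S$.
\end{lemma}
\begin{proof}
Let $(x,g)$ be a geometric point with $\Lambda(g)\subset\Gamma$. A lift to $W$ must have $\rho(a)=g_s$ and $v=g_u$, by uniqueness of the Jordan decomposition. There is exactly one such $\rho$, namely the dual of $\Lambda(g)\subset\Gamma$, and $g_u$ centralizes it. So every geometric point of $S$ has a unique lift, with no automorphisms. By Lemma \ref{Etale}, $\bL_{W/\LL X}=\bL_{W/\LL X_\Gamma}$ lies in degrees $\leq-1$, so $S'\to S$ is unramified. It is thus a surjective monomorphism, locally of finite type, and $S'$ is a scheme.

We claim that every arc $\Spec R\to S$, with $R=k[[t]]$, lifts to $S'$. The arc gives a pair $(x,g)$, and we choose $H\subset GL_{n,R}$ as in Lemma \ref{DVR}. The roots of the characteristic polynomial of $g$ lie in $\Gamma\subset k^\times$, so
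$$R^n=\bigoplus_{\lambda\in\Gamma}\ker(g-\lambda)^n.$$
This grading is a homomorphism $\rho:A_R\to GL_{n,R}$ commuting with $g$, and $v=\rho(a)^{-1}g$ is unipotent. On the geometric generic fiber $\rho(a)=g_s$ lies in $H$, so $\rho$ factors through $H$ there. Since $A_R$ is flat and $H$ is closed, $\rho$ factors through $H$ over $R$. The triple $(x,\rho,v)$ is the required lift.

Let $s'\in S'$ be a closed point over $s$. The map $\wh\OO_{S,s}\to\wh\OO_{S',s'}$ is surjective because $S'\to S$ is unramified. By the claim, its kernel dies under every local $k$-homomorphism $\wh\OO_{S,s}\to k[[t]]$. The ring $\wh\OO_{S,s}$ is reduced by excellence, so these homomorphisms are jointly injective: in positive dimension, a nonzero element survives in a one-dimensional quotient domain, which we normalize. Thus $S'\to S$ is \'etale. A surjective \'etale monomorphism is an isomorphism.
\end{proof}

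\subsection{Localization for general stacks and for quotients}

\begin{proof}[Proof of Theorem \ref{A}]
Both $\LL^uX_\Gamma$ and $\LL_\Gamma X$ are convergent. Both commute with filtered colimits of $n$-truncated rings; for the second this uses Lemma \ref{Closed}. So it suffices to show that a map $S\to\LL_\Gamma X$, with $S$ affine, truncated and almost of finite type, has a contractible space of lifts.

Such an $S$ is obtained from $(\pi_0S)_{\red}$ by finitely many square-zero extensions. The complex $\bL_J$ is almost perfect. By Lemma \ref{Etale} and Nakayama's lemma, its pullback along any map to $\LL^uX_\Gamma$ is zero. Hence lifts extend uniquely over each square-zero extension, and we may assume that $S$ is reduced and classical. The lifts are then the sections of $S'\to S$, and Lemma \ref{Reduced} applies.
\end{proof}

\begin{rmk}\label{Subsets}
Let $C\subset\Sigma_\Gamma$ be closed in $\LL X$. By the theorem, its preimage $C'\subset W$ is a quasi-compact closed subset, and $J$ identifies the completions along $C'$ and $C$. Conversely, the image of a quasi-compact closed subset of $W$ lies in such a $C$ by Lemma \ref{Closed}, and so is closed. In particular, the semisimple loops in $C$ form a closed subset $C^{ss}$, which corresponds to the set $C'\cap X_\Gamma$ of constant loops in $C'$.
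\end{rmk}

Let a smooth affine group $G$ act on a separated derived algebraic space $X$, almost of finite type, and let $z\in G(k)$ be semisimple. Following \cite{Ch}, let $\LL^u_z(X/G)$ and $\LLf_z(X/G)$ be the completions along the loops for which $g_s$, respectively $g$, is conjugate to $z$ in $G$. Take $\Gamma=\Lambda(z)$, so that $A=\overline{\langle z\rangle}$ and $a=z$. Let $X^{hA}$ be the derived space of sections of $X/A\to BA$.

\begin{cor}\label{Quot}
The map $J$ induces equivalences
$$\LL^u(X^{hA}/G^z)\simeq\LL^u_z(X/G),\qquad\LLf(X^{hA}/G^z)\simeq\LLf_z(X/G).$$
If $X$ is smooth, then $X^{hA}$ is the classical fixed locus $\pi_0(X^z)$, and it is smooth.
\end{cor}
\begin{proof}
The cotangent complex of $(BG)_\Gamma$ at a $k$-point $\rho$ is $(\mf g^*)^A[-1]$. So the classifying stack of the centralizer of $\rho$, which is smooth, is open in $(BG)_\Gamma$. These open substacks partition $(BG)_\Gamma$, so they are also closed. The preimage of $BG^z$ in $(X/G)_\Gamma$ is $X^{hA}/G^z$. Now restrict Theorem \ref{A} to its unipotent loops and to its constant loops. The truncation of $X^{hA}$ is the fixed locus of $A$, which is that of $z$. For smooth $X$, its cotangent complex is a summand of the restriction of $\Omega^1_X$, so $X^{hA}$ is smooth and classical.
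\end{proof}

\section{An Atiyah--Segal completion theorem in arbitrary characteristic}

\subsection{Removing the twist from the circle action}

Keep the notation of Section 3, and let $T\subset X_\Gamma$ be a quasi-compact closed subset, viewed as a set of constant loops in $Y=\LL X_\Gamma$. The group $A$ acts through $\rho$ on every quasi-coherent sheaf on $\pi_0Y$. Let $\Coh_T(Y)_0$ consist of the complexes on whose cohomology sheaves it acts trivially. This is the trivial block of \cite{BCHN}.

\begin{prop}\label{Untwist}
Writing $\tw$ for the twisted rotation, there are equivalences
$$\Coh_T(Y)^{\Tate,\tw}\simeq(\Coh_T(Y)_0)^{\Tate},\qquad\OO(\wh Y_T)^{\cTate,\tw}\simeq\OO(\wh Y_T)^{\cTate}.$$
\end{prop}
\begin{proof}
Over an affine $S$, the map $Y\to Y/BA$ to the quotient prestack is the projection $BA\times S\to S$. Pullback along this projection is the inclusion of the weight zero complexes. So $\QCoh(Y)^{BA}\to\QCoh(Y)$ is fully faithful, with image the weight zero part $\QCoh(Y)_0$. The group $\mathcal G=S^1\times BA$ is the product of $BA$ with either the standard or the twisted circle. Therefore
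$$(\QCoh(Y)_0)^{S^1,\tw}\simeq\QCoh(Y)^{\mathcal G}\simeq(\QCoh(Y)_0)^{S^1}.$$
These equivalences preserve underlying complexes and the unit. They preserve $u$, which is pulled back along the projection $\mathcal G\to S^1$.

Let $F\in\Coh_T(Y)^{S^1,\tw}$. Then $\rho(a)v$ acts trivially on the cohomology sheaves of $F$. At a point of $T$ we have $v=1$, so $A$ acts trivially on their fibers. By Nakayama's lemma their summands of nonzero weight vanish, which gives the first equivalence. For the second, the tower of Lemma \ref{Cont}(1) is $\mathcal G$-equivariant, so it computes both sides.
\end{proof}

\subsection{Functions on formal loop spaces and the de Rham complex}

\begin{prop}\label{Descent}
Let $M=X/G$, with $X$ a smooth separated algebraic space and $G$ a smooth affine group over a field. Then $\OO(\LLf M)^{\cTate}\simeq\wh{HP}(M)$.
\end{prop}
\begin{proof}
We use the derived adic filtration \cite[\S3]{Mao}. It assigns a filtration of $B$ to each surjection $B\to\bar B$ of derived rings, and this assignment preserves colimits. It gives the usual adic filtration for an ideal generated by a regular sequence, and its graded pieces are $\Sym^i_{\bar B}(\bL_{\bar B/B}[-1])$. Applied to $M\to\LL M$, it gives an $S^1$-equivariant filtration $\Fil^\bullet$ of $\OO_{\LL M}$. Since $\bL_{M/\LL M}=\bL_M[2]$, the graded pieces are the connective coherent complexes $\Sym^i(\bL_M[1])=\bigwedge^i\bL_M[i]$.

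We check that $\OO/\Fil^n$ is an $M$-tower. This can be done on the atlas $(G\times X)\times_{X\times X}X$ of $\LL M$, locally near $\{e\}\times X$. Let $\mf m$ be the ideal of $\{e\}\times X$ in $G\times X$. The structure sheaf of the atlas is a Koszul complex $\mathcal K$ on $d=\dim X$ elements of $\mf m$. By compatibility with pushouts, $\Fil^n$ is the subcomplex with $\mf m^{n-j}\mathcal K^{-j}$ in degree $-j$. Thus $\mf m^n\mathcal K\subset\Fil^n\subset\mf m^{n-d}\mathcal K$, and our tower is pro-isomorphic to $\mathcal K\otimes\OO_{G\times X}/\mf m^n$. The required property is now the formula $\colim\shHom(\OO/\mf m^n,F)\simeq F$ for bounded $\mf m$-torsion complexes on $G\times X$.

When $G$ is trivial, this description shows that $\Fil^\bullet$ is the Postnikov filtration. Functoriality therefore gives equivariant maps
$$R\Gamma(\LL M,\OO/\Fil^n)\longrightarrow\Tot\tau^{>-n}HH(U_\bullet).$$
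On graded pieces these are shifts of $R\Gamma(M,\bigwedge^i\bL_M)\to\Tot\Omega^i(U_\bullet)$, which are equivalences by flat descent for the cotangent complex \cite[\S1.1]{KP}. Take Tate constructions and then the limit over $n$.
\end{proof}

\subsection{Comparing unipotent and formal loops}

Let $k$ again be a noetherian ring. We first deduce the remaining results from the following theorem, whose proof occupies the last two subsections.

\begin{thm}\label{Vanish}
Let $V$ be a classical stack with an $S^1$-action. Then $\OO(V)^{\Tate}=0$ if and only if $V$ has no stationary point.
\end{thm}

The next statement contains Theorem \ref{B}.

\begin{thm}\label{Support}
Let $Y$ be a stack with an $S^1$-action, and let $Z\subset Z'$ be closed subsets. Then $\Coh_Z(Y)^{\Tate}\to\Coh_{Z'}(Y)^{\Tate}$ is an equivalence if and only if $Z'\setminus Z$ has no stationary point. In that case $\OO(\wh Y_{Z'})^{\cTate}\to\OO(\wh Y_Z)^{\cTate}$ is an equivalence.
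\end{thm}
\begin{proof}
The functor is always fully faithful. Let $V=Z'_{\red}\setminus Z$, and suppose that it has no stationary point. Let $F$ be an equivariant coherent sheaf on $Z'_{\red}$. By Theorem \ref{Vanish} and Lemma \ref{Factor}, some $u^n:F\to F[2n]$ factors through an equivariant coherent sheaf supported on $Z$. After inverting $u$, the sheaf $F$ is a retract of that sheaf. The pushforwards of such $F$ generate, so the functor is an equivalence.

Conversely, suppose that the functor is an equivalence. Then the pushforward of $\OO_{Z'_{\red}}$ restricts to zero in $\Coh(Y\setminus Z)^{\Tate}$. Taking global sections gives $\OO(V)^{\Tate}=0$, so $V$ has no stationary point.

Finally, let $N'\to N$ be the map from a $Z'$-tower to a $Z$-tower. For $F\in\Coh_Z(Y)^{S^1}$, both sides of
$$\colim_n\Hom(N_n,F)^{\Tate}\longrightarrow\colim_n\Hom(N'_n,F)^{\Tate}$$
are $R\Gamma(Y,F)^{\Tate}$. Every object of $\Coh_{Z'}(Y)^{\Tate}$ is a retract of such an $F$. So $N'\to N$ is an isomorphism of pro-objects in this category. Apply $R\Gamma(Y,-)^{\Tate}$ and take limits.
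\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In characteristic zero a stationary unipotent loop is constant. In characteristic $p$ the unipotent elements are those of $p$-power order. So a nontrivial unipotent $p$th power exists exactly when an element of order $p^2$ does. Theorem \ref{Support} now gives (1)$\Leftrightarrow$(2). It also gives (1)$\Rightarrow$(3), because (1) passes to $X'$.

Suppose that (1) fails for the prime $p$. The locus in $\pi_0\LL X$ where $p=0$, $g^{p^2}=1$ and $g^p\neq1$ is locally closed and nonempty. Choose a nonempty affine scheme $S$ of finite type mapping to it. This gives a representable map $X'=S\times B(\Z/p^2)\to X$. We have $\LL^uX'=\LL X'=\coprod_{j\in\Z/p^2}Y_j$, with $\LLf X'=Y_0$. The points of $Y_p$ are stationary, so $\OO(\pi_0Y_p)^{\Tate}\neq0$. The unit of this ring lifts to $\OO(Y_p)^{\cTate}$, which is therefore nonzero. So (3) fails.
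\end{proof}

\begin{thm}[Completion at all semisimple parameters]\label{AllParam}
Let $X$ be a stack over an algebraically closed field, satisfying condition (1) of Theorem \ref{C}. Let $C\subset\Sigma_\Gamma$ be closed in $\LL X$, and let $T\subset X_\Gamma$ correspond to $C^{ss}$ as in Remark \ref{Subsets}. Then
$$\Coh_C(\LL X)^{\Tate}\simeq(\Coh_T(\LL X_\Gamma)_0)^{\Tate},\qquad\OO\big((\LL X)^\wedge_C\big)^{\cTate}\simeq\OO\big((\LL X_\Gamma)^\wedge_T\big)^{\cTate},$$
where the right-hand sides use the untwisted rotation.
\end{thm}
\begin{proof}
In characteristic $p$, if $g=h^p$ then $g_u=h_u^p=1$ by hypothesis. So in any characteristic the stationary loops are semisimple, and Theorem \ref{Support} lets us replace $C$ by $C^{ss}$. Now apply Remark \ref{Subsets} and Proposition \ref{Untwist}, recalling from Section \ref{ComplSection} that both invariants depend only on the completion.
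\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The fiber of $G\to G/\!/G$ over $[z]$ consists of the $g$ with $g_s$ conjugate to $z$ \cite[\S6]{St}. Since $\OO(G/G)$ is coconnective, $k[G]^G=H^0(\OO(G/G)^{S^1})$. Since $X$ is smooth, $\OO_{\LL(X/G)}$ is bounded. So Lemma \ref{Cont}(2) gives the first equivalence in
$$\big(\OO(\LL(X/G))^{\Tate}\big)_{\wh z}\simeq\OO(\LL^u_z(X/G))^{\cTate}\longrightarrow\OO(\LLf_z(X/G))^{\cTate}\simeq\wh{HP}(\pi_0(X^z)/G^z).$$
The last one combines Corollary \ref{Quot} with Propositions \ref{Untwist} and \ref{Descent}. Under the hypothesis on stabilizers, stationary loops are semisimple, so the middle map is an equivalence by Theorem \ref{Support}.

If $G(k)$ contains $\Z/p^2$, take $X=G/(\Z/p^2)$ and $z=e$. Then $X/G=B(\Z/p^2)$, and the middle map is not an equivalence, by the proof of Theorem \ref{C}. Finally, $GL_n(k)$ has no element of order $p^2$ exactly when $N^p=0$ for all nilpotent $n\times n$ matrices $N$, that is, when $n\leq p$.
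\end{proof}

\subsection{Vanishing away from the stationary points}

We reduce Theorem \ref{Vanish} to the following statement, proved in Section \ref{GroupSection}. From now on, a \emph{group} is an affine group scheme of finite type over an algebraically closed field $K$, and $H^*(G)$ is its rational cohomology with coefficients in $K$.

\begin{prop}\label{Bockstein}
Let $\operatorname{char}K=p>0$, let $\phi:G\to\Z/p$ be a homomorphism of groups, and let $\zeta\in H^2(G)$ be the pullback of a generator of $H^2(\Z/p)$. Then $\zeta$ is nilpotent if and only if $\phi$ has no section.
\end{prop}

\begin{lemma}\label{Point}
Theorem \ref{Vanish} holds for $V=BH$, where $H$ is a group and $S^1$ acts through a central element $\gamma\in H(K)$.
\end{lemma}
\begin{proof}
Suppose that $\operatorname{char}K=0$, and put $C=\overline{\langle\gamma\rangle}$. If $\gamma$ is semisimple, then $\OO(BC)=K$. So $u$ is not nilpotent on $BC$, nor on $BH$. Otherwise $C$ is the product of $\G_a$ and a diagonalizable group. The orbit map $S^1\to BC$ then induces an equivariant equivalence $\OO(BC)\simeq C^*(S^1;K)$, whence $\OO(BC)^{S^1}=K$. The map $q:BH\to B(H/C)$ is equivariant for the trivial action on the target, and has fiber $BC$. By base change, $(q_*\OO)^{S^1}=\OO$. So $\OO(BH)^{S^1}=\OO(B(H/C))$ is bounded, and $u$ is nilpotent.

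Suppose that $\operatorname{char}K=p$, and let $C_p\subset S^1$ be the subgroup of order $p$. The equivariant triangle $K\to C^*(S^1/C_p;K)\to K[-1]$ has boundary map $pu=0$. Hence $\OO(BH)^{S^1}\to\OO(BH)^{C_p}$ is split injective. The class $u|_{BC_p}$ classifies the extension $\Z\xrightarrow{p}\Z\to\Z/p$. So $BH/C_p=BG$, where $G$ is the pushout of this extension along $\gamma:\Z\to H$. Explicitly, $G$ is obtained from $H$ by adjoining a central element $\delta$ with $\delta^p=\gamma$. The map $\phi:G\to\Z/p$ kills $H$ and sends $\delta$ to $1$, and $u$ restricts to a class $\zeta$ as in Proposition \ref{Bockstein}. A section of $\phi$ is an element $h\in H(K)$ with $(h\delta)^p=1$, that is, with $\gamma=h^{-p}$. The proposition finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Vanish}]
A stationary point $y$ gives an equivariant map $B\Aut(y)\to V$, so $u$ is not nilpotent on $V$ by Lemma \ref{Point}.

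Suppose that there is no stationary point. By noetherian induction we may assume that $u$ is nilpotent on every proper closed substack. If $V$ is not reduced, filter $\OO_V$ by the powers of the nilradical. The graded pieces come from $V_{\red}$, so $u$ is nilpotent on each of them, and hence on $\OO_V$.

If $V$ is reduced, it has a nonempty open substack $V'$ which is a gerbe over an algebraic space \cite[Tag 06RC]{SP}. After shrinking, this space is $\Spec R$ for a domain $R$, and $S^1$ acts on $V'$ over $R$. Let $K$ be an algebraic closure of the fraction field. Then $V'_K=BH$ for a group $H$, and
$$\OO(V')^{S^1}\otimes_RK\simeq\OO(BH)^{S^1}.$$
By Lemma \ref{Point}, some $u^n$ is killed by a nonzero element of $R$. Shrinking again, we may assume that $u^n=0$ on $V'$. By Lemma \ref{Factor}, the map $u^n:\OO_V\to\OO_V[2n]$ factors through the structure sheaf of a proper closed substack. There $u$ is nilpotent, so it is nilpotent on $V$.
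\end{proof}

\subsection{Nilpotence of the Bockstein class}\label{GroupSection}

It remains to prove Proposition \ref{Bockstein}. Let $\operatorname{char}K=p>0$. For $m\in H^1(G)=\Hom(G,\G_a)$, let $Fm$ be its composite with the Frobenius of $\G_a$. The ring $H^*(G)$ has natural additive Steenrod operations $P^i$ and $\beta P^i$ (or $Sq^i$ if $p=2$), for $i\geq0$, which satisfy the Cartan formula \cite{May}. Put $x(m)=\beta P^0m$ for odd $p$, and $x(m)=Sq^1m=m^2$ for $p=2$. Then $x:H^1\to H^2$ is additive, and $x(cm)=c^px(m)$ for $c\in K$. We recall two standard computations; see \cite[I.4]{Ja} and \cite[\S1]{SFB}.
\begin{itemize}
\item Let $\lambda_i\in H^1(\G_a)$ be the function $t^{p^i}$, and let $x_i=x(\lambda_i)$. Then $H^*(\G_a)$ is free over the polynomial ring $K[x_0,x_1,\dots]$ on the squarefree monomials in the $\lambda_i$. The same holds for $\alpha_{p^r}$ using only $i<r$, and for $\Z/p$ using only $i=0$.
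\item For odd $p$ we have $P^0m=Fm$, $P^0x(m)=x(Fm)$ and $P^1x(m)=x(m)^p$. Apart from these and $\beta P^0m$, all operations $P^i$, $\beta P^i$ vanish on $m$ and $x(m)$. For $p=2$ the total square of $m$ is $Fm+m^2$.
\end{itemize}
For classes $s_1,\dots,s_r$ of even degree, let $\Kos(s_1,\dots,s_r)$ be the tensor product of their cones in the derived category of $G$-modules.

Our first lemma plays the role of the Quillen--Venkov lemma for homomorphisms to $\G_a$.

\begin{lemma}\label{QVLemma}
Let $\nu\in H^1(G)$, and let $\zeta\in H^2(G)$ be nilpotent on the scheme-theoretic kernel of $\nu$. Then for some $r$, the class $\zeta$ acts nilpotently on $\Kos(x(\nu),x(F\nu),\dots,x(F^{r-1}\nu))$.
\end{lemma}
\begin{proof}
Let $V_d\subset K[t]$ be the $\G_a$-module of polynomials of degree at most $d$. Put $Q=V_d/K$, and let $\xi:Q[-1]\to K$ be the boundary map. By Shapiro's lemma, some $\zeta^n$ dies in $H^*(G,\OO(\nu(G)))$. The module $\OO(\nu(G))$ is $\bigcup V_d$ if $\nu$ is onto, and is $V_{q-1}$ if $\nu(G)$ is finite of order $q$. In both cases $\zeta^n$ dies in some $H^*(G,V_d)$, and so factors through $\nu^*\xi$.

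Choose $r$ with $p^r>d$, and let $E=\Kos(x_0,\dots,x_{r-1})$. It suffices to prove that $\xi^{\otimes m}\otimes\mathrm{id}_E=0$ over $\G_a$ for large $m$, since then $\zeta^{nm}$ vanishes on $\nu^*E$. Grade everything by giving $t$ weight $1$, so that $\lambda_i$ has weight $p^i$ and $x_i$ has weight $p^{i+1}$. Our map is a class of weight zero in
$$H^m\big(\G_a,(Q^*)^{\otimes m}\otimes E^*\otimes E\big).$$
We have $H^*(\G_a,E)=H^*(\G_a)/(x_0,\dots,x_{r-1})$, whose degree $j$ part has weights at least $(j-r)p^r$. There is a constant $c$, independent of $m$, such that $(Q^*)^{\otimes m}\otimes E^*$ is an iterated extension of trivial modules of weights at least $-md-c$, placed in degrees between $-c$ and $c$. So all weights of the displayed group are at least $(m-c-r)p^r-md-c$. This is positive for large $m$.
\end{proof}

The second lemma chooses a point of the cohomology ring at which Koszul objects do not vanish. Passing to a generic point over a larger field is a technique from \cite{BIKP}. Here we must do it without finite generation.

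\begin{lemma}\label{Generic}
Suppose that $\zeta\in H^2(G)$ is not nilpotent. There are an algebraically closed field $L\supset K$ and an $L$-algebra map $\theta:H^{\mathrm{ev}}(G_L)\to L$ with the following property. Whenever $s_1,\dots,s_r\in H^2(G_L)$ are killed by $\theta$, the class $\zeta$ does not act nilpotently on $\Kos(s_1,\dots,s_r)$.
\end{lemma}
\begin{proof}
Let $R\neq0$ be the degree zero part of $H^*(G)[\zeta^{-1}]$. Choose a minimal prime $\mf p$, and let $L$ be an algebraic closure of its residue field. Let $\theta:R_L=R\otimes_KL\to L$ be the induced map and $\mf q$ its kernel. We apply $\theta$ to even classes by setting $\theta(\zeta)=1$. For a complex $E$ of $G_L$-modules put $h(E)=H^*(G_L,E)[\zeta^{-1}]_{\mf q}$.

Choose $t_i\in R$ lifting a transcendence basis of the residue field over $K$, and put $y_i=t_i-\theta(t_i)\in\mf q$. Now $H^*(G)[\zeta^{-1}]_{\mf p}$ is a vector space over the field $K(t)$ generated by the $t_i$. So $h(L)$ is flat over the polynomial ring $L[t]$, and any finite set $y$ of the $y_i$ is a regular sequence on it. Forming Koszul objects after clearing powers of $\zeta$, we get
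$$h(\Kos(y))=h(L)/(y)\neq0.$$

The ring $R_{\mf p}$ is integral over $K(t)$, since its maximal ideal is nil. The quotient of $(R_L)_{\mf q}$ by all the $y_i$ is a localization of $R_{\mf p}\otimes_{K(t)}L$, so it is local of dimension zero. Hence we can choose the finite set $y$ so that every $s_j/\zeta\in\mf q$ is nilpotent on $h(\Kos(y))$. If $h(E)\neq0$ and all the $s_j$ are nilpotent on it, the long exact sequence shows that the same holds for $h(E\otimes\cone(s_i))$. By induction, $h(\Kos(y)\otimes\Kos(s_1,\dots,s_r))\neq0$. This would be zero if $\zeta$ were nilpotent on the second factor.
\end{proof}

The third lemma is a variant of Serre's argument with Steenrod operations. Call a group \emph{elementary} if it is a closed subgroup scheme of some $\G_a^n$. This means that the homomorphisms to $\G_a$ have trivial common kernel, a condition unaffected by field extension. By the classification through $K[F]$-modules \cite[IV, \S3.6]{DeG}, an elementary group is a product of copies of $\G_a$, $\Z/p$ and groups $\alpha_{p^r}$.

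\begin{lemma}\label{SerreLemma}
Let $G$ be unipotent and not elementary, and let $\theta:H^{\mathrm{ev}}(G)\to K$ be a $K$-algebra map. Then there is a nonzero $\nu\in H^1(G)$ with $\theta(x(F^j\nu))=0$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Let $N\neq1$ be the common kernel of all homomorphisms $G\to\G_a$. Then $G/N$ is elementary and $H^1(G/N)=H^1(G)$. By unipotence, $H^1(N)$ is nonzero and has nonzero $G/N$-invariants. The five-term exact sequence gives a nonzero class $c\in H^2(G/N)$ that dies in $H^2(G)$. By the K\"unneth formula, $H^2(G/N)$ is spanned by products of degree one classes and by classes $x(m)$. Using the normal form of a bivector, we can write
$$c=\sum_{i=1}^ra_ib_i+x(\mu),\qquad a_1,b_1,\dots,a_r,b_r\in H^1(G)\ \text{linearly independent}.$$
If $r=0$, then $\mu\neq0$ and $x(\mu)=0$ in $H^2(G)$. Applying $P^0$ (or $Sq^0$) repeatedly shows that $\nu=\mu$ works.

Suppose that $r>0$. For $j\geq1$ put
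$$w_j=\sum_i\Big(x(a_i)^{p^{j-1}}F^jb_i-x(b_i)^{p^{j-1}}F^ja_i\Big).$$
For odd $p$, the Cartan formula gives $w_1=\beta P^0c$ and $w_{j+1}=P^{p^{j-1}}w_j$. For $p=2$ it gives $w_1=Sq^1c$ and $w_{j+1}=Sq^{2^j}w_j$. So all the $w_j$ vanish in $H^*(G)$. Apply $\beta P^{p^{j-1}}$ to $w_j$ if $p$ is odd, and square it if $p=2$. Then apply $P^0$ (or $Sq^0$) $l$ times. We obtain
$$\sum_i\Big(x(F^la_i)^{p^j}x(F^{l+j}b_i)-x(F^lb_i)^{p^j}x(F^{l+j}a_i)\Big)=0\qquad(l\geq0,\ j\geq1).$$

Define $K$-linear forms on $H^1(G)$ by $f_j(m)=\theta(x(F^jm))^{1/p^{j+1}}$. Apply $\theta$ to the last relation and take the $p^{l+j+1}$th root. This gives
$$\sum_i\big(f_l(a_i)f_{l'}(b_i)-f_l(b_i)f_{l'}(a_i)\big)=0$$
for $l<l'$, and hence for all $l,l'$, since the expression is alternating. So each element $\nu_l=\sum_i(f_l(a_i)b_i-f_l(b_i)a_i)$ is killed by all the $f_j$. If some $\nu_l$ is nonzero, take $\nu=\nu_l$. Otherwise linear independence gives $f_l(a_1)=0$ for all $l$, and we take $\nu=a_1$.
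\end{proof}

\begin{proof}[Proof of Proposition \ref{Bockstein}]
If $\phi$ has a section, then $\zeta$ restricts along it to a non-nilpotent class. Conversely, suppose that $\zeta$ is not nilpotent. We need $h\in G(K)$ with $h^p=e$ and $\phi(h)=1$. By the Nullstellensatz it suffices to find such an element over an extension field.

We first reduce to a unipotent group. The quotient of $G$ by a large Frobenius kernel is smooth and has the same $K$-points, and $\phi$ factors through it. So we may assume that $G$ is smooth. Let $B\subset G^\circ$ be a Borel subgroup, $U$ its unipotent radical, $T=B/U$, and $N$ the reduced normalizer of $B$ in $G$. Then $G/N=G^\circ/B$, so $H^*(G)=H^*(N)$ by Kempf vanishing \cite[II.4]{Ja}. Let $N_1\subset N$ be the preimage of a Sylow $p$-subgroup $\pi$ of $N/B$. Its index is prime to $p$, so $H^*(N)\to H^*(N_1)$ is injective. Since $T(K)$ is uniquely $p$-divisible, $N_1/U\cong T\rtimes\pi$. The preimage $P\subset N_1$ of the subgroup $\pi$ is unipotent, and $N_1/P\cong T$. The coefficient of the trivial character is an $N_1$-equivariant retraction of $K\to\OO(T)$, so $H^*(N_1)\to H^*(P)$ is injective. We may therefore replace $G$ by $P$.

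Suppose that $G$ is unipotent and not elementary. Choose $L$ and $\theta$ by Lemma \ref{Generic}, and then a nonzero $\nu\in H^1(G_L)$ by Lemma \ref{SerreLemma}. For every $r$, the class $\zeta$ is not nilpotent on $\Kos(x(\nu),\dots,x(F^{r-1}\nu))$. By Lemma \ref{QVLemma}, it is not nilpotent on the proper closed subgroup scheme $\ker\nu\subset G_L$.

Repeat this step as long as the group is not elementary. The process stops, because over the union of the fields it would otherwise give an infinite strictly decreasing chain of closed subschemes of a noetherian scheme. We reach an algebraically closed field $L$ and an elementary subgroup $E\subset G_L$ on which $\zeta\neq0$. In particular $\phi|_E\neq0$, so some $h\in E(L)$ has $\phi(h)=1$. As $E\subset\G_a^n$, we have $h^p=e$.
\end{proof}

\end{document}
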